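\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\normalfont(\alph*),leftmargin=*}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}_{\mathrm{hol}}}
\newcommand{\AAut}{\operatorname{AAut}_{\mathrm{hol}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
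\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic flexibility without $2$-transitivity]{A holomorphically flexible Stein manifold\\ whose automorphism group is not $2$-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Stein manifold is holomorphically flexible if complete holomorphic vector fields span its tangent space at every point. Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite[Problem A.8]{AFKKZ} asked whether the automorphism group of such a manifold, of dimension at least two, is infinitely transitive. We show that it need not be. Our example is a smooth affine variety of dimension $44$, the quotient of an algebraic torus by a free action of a finite group. All its holomorphic automorphisms permute the fibers of an \'etale morphism of degree $256$. This follows from a rigidity theorem for holomorphic automorphisms of $\C^n$ which commute with certain crystallographic groups.
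\end{abstract}

\maketitle

All manifolds are connected, and all varieties are irreducible and defined over $\C$.

\section{Introduction}

A smooth affine variety is \emph{flexible} if its tangent space at every point is spanned by the velocity vectors of algebraic actions of the additive group. By a theorem of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite[Theorem 0.1]{AFKKZ}, in dimension at least two this holds if and only if the group generated by these actions is transitive, and if and only if it is \emph{infinitely transitive}, that is, $m$-transitive for every $m$.

Similarly, a Stein manifold $X$ is \emph{holomorphically flexible} if complete holomorphic vector fields span its tangent space at every point. Such a manifold has a dominating spray, and its group $\Aut(X)$ of holomorphic automorphisms is transitive. Problem A.8 of \cite{AFKKZ} asks whether $\Aut(X)$ is infinitely transitive; as in the algebraic case, one has to assume $\dim X\geq 2$. The problem is restated as open in the surveys \cite{Kut14,Kut19,Arz23}.

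The following theorem gives a negative answer. We write $\AAut(X)$ for the subgroup of $\Aut(X)$ generated by the flows of complete algebraic vector fields on a smooth affine variety $X$.

\begin{thm}\label{THM}
There is a finite \'etale morphism $q\colon X\to Y$ of degree $256$ between smooth affine varieties of dimension $44$ such that the following hold.
\begin{enumerate}
\item\label{item:flex} The Stein manifold $X$ is holomorphically flexible.
\item\label{item:fibers} Every holomorphic automorphism of $X$ maps fibers of $q$ to fibers of $q$. In particular, the action of $\Aut(X)$ on $X$ is not $2$-transitive.
\item\label{item:trans} For every $m\geq 1$, the group $\AAut(X)$ acts transitively on the set of $m$-tuples of points of $X$ with pairwise distinct images in $Y$. The group $\AAut(Y)$ is infinitely transitive on $Y$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:literature}\
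\begin{enumerate}
\item The answer to the problem is known to be positive for Stein manifolds of dimension at least two with the density property or the volume density property, see \cite{Var00} and \cite[Appendix]{AFKKZ}. Hence $X$ has neither property, whichever holomorphic volume form is chosen.
\item Holomorphic flexibility passes to unramified coverings. Theorem \ref{THM} shows that infinite transitivity does not, even for finite coverings of affine varieties.
\end{enumerate}
\end{rem}

\begin{constr}\label{constr}
Let $\Gamma$ be a \emph{crystallographic group}, that is, a discrete cocompact group of isometries of a Euclidean vector space $V$. We denote by $\Lambda\subseteq V$ its lattice of translations, by $\bar\gamma$ the linear part of $\gamma\in\Gamma$, and by $G=\Gamma/\Lambda\subseteq O(V)$ the group of linear parts, called the \emph{point group}. We say that $\Gamma$ is \emph{admissible} if
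\[
V=V_1\oplus V_2,
\]
where $V_1,V_2$ are nontrivial, non-isomorphic, irreducible real representations of $G$, and $\Lambda\cap V_j$ spans $V_j$ for $j\in\{1,2\}$. In this case the projection $\Lambda_j$ of $\Lambda$ to $V_j$ is a lattice. We put
\[
\tilde\Lambda=\Lambda_1\oplus\Lambda_2,\qquad \tilde\Gamma=\tilde\Lambda\cdot\Gamma .
\]
The group $\tilde\Gamma$ is crystallographic and contains $\Gamma$ with index $[\tilde\Lambda:\Lambda]$. It acts on the complexification $V^\C=V_1^\C\times V_2^\C$ by $\gamma(x+iy)=\gamma x+i\bar\gamma y$, and it acts on each factor separately. If $\tilde\Gamma$ is torsion-free, this action is free, and we obtain a finite \'etale morphism of smooth affine varieties
\[
q\colon X=V^\C/\Gamma\longrightarrow Y=V^\C/\tilde\Gamma .
\]
Indeed, $X$ and $Y$ are free quotients by $G$ of the algebraic tori $V^\C/\Lambda$ and $V^\C/\tilde\Lambda$.

Put $T_j=V_j^\C/\Lambda_j$. A \emph{trigonometric polynomial} on $V_j^\C$ is the pullback of a regular function on $T_j$, possibly vector-valued. A \emph{shear} is an automorphism of $V^\C$ of the form
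\begin{equation}\label{eq:shear}
(z_1,z_2)\mapsto (z_1,z_2+p(z_1))\quad\mbox{or}\quad (z_1,z_2)\mapsto (z_1+p(z_2),z_2),
\end{equation}
where $p$ is a trigonometric polynomial with $p\circ\gamma=\bar\gamma\circ p$ for all $\gamma\in\Gamma$. We denote by $\cS$ the group generated by shears. Its elements commute with $\tilde\Gamma$.
\end{constr}

Theorem \ref{THM}\ref{item:fibers} is a consequence of the next result, proved in Section \ref{sec:proof}. It makes no assumption on the growth of the automorphism, and it allows $\Gamma$ to have torsion.

\begin{thm}\label{thm:rigid}
Let $\Gamma$ be an admissible crystallographic group. Every holomorphic automorphism of $V^\C$ which commutes with $\Gamma$ commutes with $\tilde\Gamma$. Every holomorphic automorphism of $V^\C$ which normalizes $\Gamma$ normalizes $\tilde\Gamma$.
\end{thm}

To apply it, we need $\tilde\Gamma$ to be torsion-free and different from $\Gamma$. Torsion-free groups leave little room here: by a theorem of Hiss and Szczepa\'nski \cite{HS91}, their rational holonomy representations are reducible in dimension at least two, so we are asking for the least possible number of constituents. In Section \ref{sec:group} we prove the following.

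\begin{thm}\label{thm:group}
There is an admissible crystallographic group $\Gamma$ with $\dim V_1=8$ and $\dim V_2=36$, such that $\tilde\Gamma$ is torsion-free and $[\tilde\Gamma:\Gamma]=256$.
\end{thm}

The remaining parts of Theorem \ref{THM} are obtained in Section \ref{sec:shears}, by computing the orbits of $\cS$ for the group constructed there.
\bigskip

Let us indicate why the algebraic argument breaks down for $X$, and how Theorem \ref{thm:rigid} is proved. In \cite{AFKKZ}, one point is moved independently of another by multiplying a vector field by its first integrals. The first integrals which define shears are functions on $T_1$ and $T_2$, and these do not separate points in a fiber of $q$. The difficulty is to show that no other automorphism does better. Since $X$ has a dominating spray, hyperbolicity gives no information. Complete algebraic vector fields on tori were described by Anders\'en \cite{And00}, but much less is known about arbitrary holomorphic automorphisms of tori, see \cite{FK22}.

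We imitate the reduction of degree in Jung's theorem \cite{Jun42}, replacing the degree of a component $F_j$ of an automorphism $F=(F_1,F_2)$ by the maximum of $|\Im F_j|$ on a tube $\{|\Im z|\leq\rho\}$. Suppose that this maximum equals $d$ for $F_1$. Proposition \ref{prop:reduction} gives two possibilities. Either the real translations along $V_2$ almost preserve the image of the tube, or, after composing with a shear and shrinking the tube slightly, one of the two maxima is bounded by a power of $\log d$. The second case cannot repeat indefinitely. The first one bounds the growth of the conjugates by $F$ of the translations from $\tilde\Lambda$, and Liouville's theorem concludes the proof.

The reduction rests on two classical tools. One is Kiselman's minimum principle \cite{Kis78}. The other is a three circles inequality, of the kind which goes back to Lelong and was applied to the Serre problem by Skoda \cite{Sko77} and Demailly \cite{Dem78}.

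\section{Preliminaries}\label{sec:prelims}

In Sections \ref{sec:prelims} and \ref{sec:proof} we fix an admissible group $\Gamma$ and keep the notation of Construction \ref{constr}.

\subsection{Crystallographic groups}

We refer to \cite{Cha86} for general facts. We will use Bieberbach's theorem that every automorphism of a crystallographic group is the conjugation by an affine map.

Put $n_j=\dim V_j$. The subspaces $V_1$ and $V_2$ are orthogonal. Since $V$ has no nonzero invariant vector, and a symmetric operator commuting with an irreducible orthogonal representation is scalar, we have
\begin{equation}\label{eq:schur}
\sum_{g\in G}gu=0\quad\mbox{and}\quad \frac{n_j}{|G|}\sum_{g\in G}\langle gu,y\rangle\, gu=y
\qquad\mbox{for } u,y\in V_j,\ |u|=1 .
\end{equation}
Thus for $y\neq 0$ one of the numbers $\langle gu,y\rangle$ is positive. By compactness, there is $A\geq 1$ such that
\begin{equation}\label{eq:A}
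\max_{g\in G}\langle gu,y\rangle\geq |y|/A\qquad\mbox{for } u,y\in V_j,\ |u|=1,\ j\in\{1,2\}.
\end{equation}

We rescale the metric so that every point of $V$ is within distance $1$ of $\Lambda$, and every point of $V_j$ is within distance $1$ of $\Lambda\cap V_j$. A function on $V^\C$ (resp.\ on $V_j^\C$) is called \emph{periodic} if it is invariant under $\Lambda$ (resp.\ $\Lambda_j$).

The letter $C$ stands for a constant $C\geq 1$ which depends only on $\Gamma$ and on the metric, and may change from one occurrence to the next. The letter $\theta$ always denotes a number in $(0,\frac12]$, so constant factors can be absorbed in $\theta^{-C}$.

\subsection{Periodic plurisubharmonic functions on tubes}

We abbreviate \emph{plurisubharmonic} to \emph{psh}, and refer to \cite[\S 2.6]{Hor90} for basic properties. Recall that a psh function which depends only on the real parts, or only on the imaginary parts, of the coordinates is convex. Kiselman's minimum principle \cite{Kis78} asserts that if $v(z,t)$ is psh on $\C^a\times\C^b$ and does not depend on $\Re t$, then $\inf_t v(z,t)$ is psh or identically $-\infty$.

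Let $W$ be one of the spaces $V,V_1,V_2$. We denote by $B(r)\subseteq W$ the closed ball of radius $r$ around the origin, and by $B(z,r)\subseteq W^\C$ the open ball of radius $r$ around $z$. For $P\subseteq W$ and $\rho>0$ put
\[
\cT(P)=W+iP,\qquad \Omega(\rho)=\{z\in V^\C: |\Im z|\leq\rho\}.
\]
A compact convex set $P\subseteq W$ is \emph{round of radius $r$} if $r\geq 2$ and $B(r)\subseteq P\subseteq B(Ar)$. It is essential that the constants below do not depend on $r$.

\begin{lem}[Harnack inequality]\label{lem:harnack}
Let $P\subseteq W$ be round of radius $r$, and let $w\leq 0$ be a periodic subharmonic function on the interior of $\cT(P)$. Then for all $z,z'\in\cT((1-\theta)P)$, the mean of $|w|$ over $B(z',\theta r)$ is at most $\theta^{-C}|w(z)|$.
\end{lem}
\begin{proof}
Let $\delta(\zeta)$ be the distance from $\zeta$ to the boundary of $\cT(P)$. We have $\delta\leq Ar$, and by convexity $\delta\geq sr$ on $\cT((1-s)P)$ for $s\in(0,1]$. Let $a(\zeta)$ be the mean of $|w|$ over $B(\zeta,\delta(\zeta))$. Since $|w|$ is superharmonic, its means over concentric balls do not increase with the radius. Hence $a(\zeta)\leq |w(\zeta)|$, and
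\[
a(\zeta')\leq 4^{\dim W}a(\zeta)\quad\mbox{whenever } |\zeta-\zeta'|\leq\delta(\zeta)/2,
\]
because then $B(\zeta',\delta(\zeta)/2)\subseteq B(\zeta,\delta(\zeta))$.

Write $z=x+iy$. Along the path $x+i(1-s)y$, $s\in[0,1]$, the speed is at most $Ar$ and $\delta\geq\max(s,\theta)r$. So we can pass between $z$ and $x$, in either direction, in $C\log(1/\theta)$ steps as above. The same holds for $z'=x'+iy'$. By periodicity we may assume $|x-x'|\leq 1\leq r/2$, so one more step leads from $x$ to $x'$. Thus $a(z')\leq\theta^{-C}|w(z)|$. The lemma follows since $\theta r\leq\delta(z')\leq Ar$.
\end{proof}

\begin{lem}[three circles]\label{lem:circles}
Let $h\geq 0$ be a continuous psh function on $V^\C\times V_j^\C$, invariant under $\Lambda\times(\Lambda\cap V_j)$. Put
\[
\mu(\rho,s)=\max\{h(z,t): z\in\Omega(\rho),\ |\Im t|\leq s\}.
\]
Assume that $h=0$ on $\Omega(\rho')\times\{|t|\leq\delta\}$ for some $\delta\in(0,1)$. Then for $0<\rho<\rho'$ we have
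\[
\mu(\rho+\kappa(\rho'-\rho),0)\leq(1-\kappa)\,\mu(\rho,2),\qquad\mbox{where }\kappa=\frac{\log 2}{\log(2/\delta)}.
\]
\end{lem}
\begin{proof}
For $a>0$ and $b\in\R$ let $\nu(a,b)$ be the maximum of $h$ on $\Omega(a)\times\{|t|\leq e^b\}$. If $a=\Re\alpha$ and $b=\Re\beta$, then $\nu(a,b)$ is the supremum of $h(x+i\alpha y,e^\beta t)$ over $x,y\in V$, $|y|\leq 1$ and $|t|\leq 1$. Thus it is a continuous psh function of $(\alpha,\beta)$, and $\nu$ is convex. We have $\nu(\rho',\log\delta)=0$, $\nu(\rho,\log 2)\leq\mu(\rho,2)$ and $\kappa\log\delta+(1-\kappa)\log 2=0$. Finally, $\mu(a,0)\leq\nu(a,0)$ by periodicity in $t$.
\end{proof}

\begin{lem}[pluriharmonic approximation]\label{lem:ddc}
Let $P\subseteq V_1$ be round of radius $r$, put $P'=(1-\theta)P$ and let $E\geq 1$. Let $\phi,\psi$ be continuous periodic functions on $V_1^\C$ such that $\phi$ and $\psi-\phi$ are psh. Assume that $\psi\leq 0$ on $\cT(P)$ and that $\psi\geq -E$ at some point of $\cT(P')$. Let $\chi$ be the standard radial mollifier supported in $B(0,\theta r/2)$. Then there are a trigonometric polynomial $p\colon V_1^\C\to\C$ and a vector $c\in V_1$ such that $H(z)=\Im p(z)+\langle c,\Im z\rangle$ satisfies
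\[
|\phi*\chi-H|\leq\theta^{-C}E\quad\mbox{on }\cT(P').
\]
\end{lem}
\begin{proof}
Put $\Phi=\phi*\chi$ and fix $z\in\cT(P')$. By Lemma \ref{lem:harnack}, the mean of $|\psi|$ over $B(z,\theta r)$ is at most $\theta^{-C}E$. Integrating against a cutoff function, we see that the Laplacian $\Delta\psi$ has mass at most $\theta^{-C}Er^{2n_1-2}$ on $B(z,\theta r/2)$. The measures $\partial^2\phi/\partial z_a\partial\bar z_b$, taken in orthonormal coordinates on $V_1$, are dominated by $\Delta\phi\leq\Delta\psi$. Since $r\geq 1$, the functions $\partial^2\Phi/\partial z_a\partial\bar z_b$ and their derivatives of order at most $n_1+1$ are therefore bounded by $\theta^{-C}Er^{-2}$ on $\cT(P')$.

Expand $\Phi(x+iy)=\sum_m\Phi_m(y)e^{i\langle m,x\rangle}$, where $m/2\pi$ runs over the lattice dual to $\Lambda_1$. With $\partial_a=\partial/\partial y_a$, the above bounds give
\begin{equation}\label{eq:modes}
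|(\partial_a-m_a)(\partial_b+m_b)\Phi_m|\leq\epsilon_m:=\theta^{-C}Er^{-2}(1+|m|)^{-n_1-1}\quad\mbox{on }P'.
\end{equation}
In particular, $\Phi_0$ is within $\theta^{-C}E$ of a real affine function on $P'$.

For $m\neq 0$ write $\Phi_m=g_++g_-$, where $g_\pm=\frac{1}{2}|m|^{-2}\sum_b m_b(m_b\pm\partial_b)\Phi_m$. Since $|m|\geq 1/C$, inequality \eqref{eq:modes} gives $|(\partial_a\mp m_a)g_\pm|\leq C\epsilon_m$, that is,
\[
|\nabla(e^{\mp\langle m,y\rangle}g_\pm)|\leq C\epsilon_m e^{\mp\langle m,y\rangle}.
\]
Let $y_\pm$ be a point where $\pm\langle m,\cdot\rangle$ attains its maximum on $P'$. The right hand side does not increase along the segment from $y\in P'$ to $y_\pm$. Integrating along this segment, we get
\[
|g_\pm(y)-g_\pm(y_\pm)e^{\pm\langle m,y-y_\pm\rangle}|\leq Cr\epsilon_m .
\]
Hence the $m$-th term of the Fourier series is within $Cr\epsilon_m$ of a linear combination of $e^{i\langle m,z\rangle}$ and $e^{i\langle m,\bar z\rangle}$. The sum of these errors is at most $\theta^{-C}E$. Because $\Phi$ is smooth, we can discard all but finitely many terms of its Fourier series, with an error at most $E$ on $\cT(P')$. Replacing the remaining terms by their approximations and taking the real part gives $H$.
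\end{proof}

\subsection{The size of an equivariant automorphism}

Let $\cC$ be the group of holomorphic automorphisms of $V^\C$ which commute with $\Gamma$, so $\cS\subseteq\cC$. For $F=(F_1,F_2)\in\cC$ the maps $F-\id$ and $\Im F$ are periodic. We put
\[
P_j(F,\rho)=\operatorname{conv}\,\Im F_j(\Omega(\rho))\subseteq V_j,\qquad
d_j(F,\rho)=\max_{\Omega(\rho)}|\Im F_j|,
\]
and we consider the periodic holomorphic functions $J=\det dF$ and $J_1=\det(\partial F_1/\partial z_1)$.

\begin{lem}\label{lem:size}
Let $F\in\cC$, $j\in\{1,2\}$ and $\rho\geq 2A$.
\begin{enumerate}
\item\label{item:round} We have $d_j(F,\rho)\geq\rho$, and $P_j(F,\rho)$ is round of radius $d_j(F,\rho)/A$.
\item\label{item:nested} We have $P_j(F,(1-\theta)\rho)\subseteq(1-\theta^C)P_j(F,\rho)$.
\item\label{item:deriv} The first and second derivatives of $F_j$ are bounded by $\theta^{-C}d_j(F,\rho)$ on $\Omega((1-\theta)\rho)$.
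\item\label{item:jac} Let $f\in\{J,J_1\}$. If $\log|f|\leq m$ on $\Omega(\rho)$, then for every $z\in\Omega((1-\theta)\rho)$ the mean of $\bigl|\log|f|\bigr|$ over $B(z,\theta\rho)$ is at most $\theta^{-C}m$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item:round} The mean of $(F-\id)(x+iy)$ over $x\in V/\Lambda$ does not depend on $y$. It is $G$-invariant, hence zero. Thus the mean of $\Im F_j(x+iy)$ equals $y_j$, and $B(\rho)\subseteq P_j(F,\rho)$. The set $P_j(F,\rho)$ is convex and $G$-invariant, so it is round by \eqref{eq:A}.

\ref{item:nested} Fix $u\in V_j$ and let $b$ be the maximum of $\langle u,\cdot\rangle$ on $P_j(F,\rho)$. The harmonic function $w=\langle u,\Im F_j\rangle-b$ is nonpositive on $\Omega(\rho)$. By \eqref{eq:schur}, $w\leq -b$ at some point of the orbit $\Gamma\cdot 0\subseteq V$. Lemma \ref{lem:harnack} now gives $w\leq-\theta^Cb$ on $\Omega((1-\theta)\rho)$.

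\ref{item:deriv} This is the interior estimate for the derivatives of the harmonic map $\Im F_j$, combined with the Cauchy--Riemann equations.

\ref{item:jac} Let $\omega_j$ be the standard holomorphic volume form on $V_j^\C$. The forms $F^*(\omega_1\wedge\omega_2)$ and $F^*\omega_1\wedge\omega_2$ are cohomologous to $\omega_1\wedge\omega_2$ on $V^\C/\Lambda$, since $F-\id$ is periodic. So $f$ has mean $1$ over $V/\Lambda$, and $|f|\geq 1$ at some point of $V$. Apply Lemma \ref{lem:harnack} to $\log|f|-m$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:proof}

\begin{notation}\label{not:tubes}
Fix $F\in\cC$ and $\rho,\theta$ such that $(1-\theta)\rho\geq 3A$. Put
\[
d=d_1(F,\rho),\qquad \ell=\theta^{-1}\log d\geq 2,\qquad
\rho_k=(1-\tfrac{k}{10}\theta)\rho,\qquad \Omega_k=\Omega(\rho_k)\quad\mbox{for } k\in\{0,\dots,10\}.
\]
A \emph{small ball} is a ball in $V^\C$ of radius $\theta\rho/20$. A small ball centered in $\Omega_{k+1}$ is contained in $\Omega_k$. We have $\rho_{k+1}=(1-\theta')\rho_k$ for some $\theta'\in[\theta/10,\theta/5]$. We say that a statement is \emph{applied to $\Omega_{k+1}\subseteq\Omega_k$} if it is used with $(\rho_k,\theta')$ in place of $(\rho,\theta)$.
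\end{notation}

The set $F_1(\Omega_0)$ need not be a tube. Our first lemma shows that, unless it is small, psh functions cannot tell the difference.

\begin{lem}[the hull of the projection contains a tube]\label{lem:hull}
Either $d_1(F,\rho_{10})\leq\ell^C$, or every continuous periodic psh function $\psi$ on $V_1^\C$ which is nonpositive on $F_1(\Omega_0)$ is nonpositive on $\cT(P_1(F,\rho_{10}))$.
\end{lem}
\begin{proof}
Subtracting a small constant, we may assume that $F_1(\Omega_0)$ lies in the pseudoconvex open set $U=\{\psi<0\}$. We may also assume $U\neq V_1^\C$. Let $\delta(z)$ be the distance from $F_1(z)$ to the complement of $U$. Then $-\log\delta$ is psh near $\Omega_0$.

By Lemma \ref{lem:size}\ref{item:deriv}, the first and second differentials of $F_1$ have norm at most $D=\theta^{-C}d$ on $\Omega_1$. Fix $z\in\Omega_2$ and let $s$ be the least singular value of $\partial F_1/\partial z_1$ at $z$, so $|J_1(z)|D^{1-n_1}\leq s\leq D$. For $t\in V_1^\C$ with $|t|\leq\theta s/(10D)$, the differential of $t\mapsto F_1(z+t)$ differs from its value at $0$ by at most $s/2$. The inverse function theorem gives $\delta(z)\geq\theta s^2/(20D)$. Therefore,
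\[
-\log\delta\leq\ell^C-2\log|J_1|\quad\mbox{on }\Omega_2 .
\]
We have $\log|J_1|\leq\ell^C$ on $\Omega_1$. Taking means over small balls and using Lemma \ref{lem:size}\ref{item:jac}, we get $-\log\delta\leq\ell^C$ on $\Omega_3$.

Thus $h(z,t)=\max(\psi(F_1(z)+t),0)$ vanishes on $\Omega_3\times\{|t|\leq\exp(-\ell^C)\}$. Lemma \ref{lem:circles} gives
\begin{equation}\label{eq:hull}
\mu(\rho^*,0)\leq(1-\kappa)\mu(\rho_4,2),\quad\mbox{where }\rho^*=\rho_4+\kappa(\rho_3-\rho_4)\mbox{ and }\kappa\geq\ell^{-C}.
\end{equation}
The function $y\mapsto\max_{x\in V_1}\max(\psi(x+iy),0)$ is convex, so $\mu(a,b)$ is its maximum on $P_1(F,a)+B(b)$. Since $\rho_4\leq(1-\ell^{-C})\rho^*$, Lemma \ref{lem:size}\ref{item:round},\ref{item:nested} gives
\[
P_1(F,\rho_4)+B\bigl(\ell^{-C}d_1(F,\rho_{10})\bigr)\subseteq P_1(F,\rho^*).
\]
If the radius of this ball is less than $2$, the first alternative holds. Otherwise $\mu(\rho_4,2)\leq\mu(\rho^*,0)$, so $\mu(\rho_4,2)=0$ by \eqref{eq:hull}, which gives the second one.
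\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{eq:star}
F(\Omega_{10})+V_2\not\subseteq F(\Omega_0).
\end{equation}
This condition is inherited by every pair of tubes $\Omega(a)\subseteq\Omega(b)$ with $\rho_{10}\leq a<b\leq\rho_0$. To measure how thin the image of a tube is in the direction of $V_2^\C$, we put
\[
\lambda(\rho)=\max\Bigl(1,\ \max_{z\in\Omega(\rho)}\log\bigl\|(d_zF)^{-1}|_{V_2^\C}\bigr\|\Bigr).
\]

\begin{lem}[a component of $\Im F_2$ is almost a function of $F_1$]\label{lem:support}
Assume \eqref{eq:star}. There are a unit vector $u\in V_2$ and a continuous periodic psh function $\phi$ on $V_1^\C$ such that the periodic psh function
\begin{equation}\label{eq:w}
w=\langle u,\Im F_2\rangle+\phi\circ F_1
\end{equation}
is nonpositive on $\Omega_{10}$, and $w\geq-(\lambda(\rho)/\theta)^C$ at some point of $\Omega(\rho/10)$.
\end{lem}
\begin{proof}
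The function $v=\max(|\Im F^{-1}|-\rho,0)$ is periodic and psh, with zero set $F(\Omega_0)$. Put $\delta=\theta e^{-\lambda(\rho)}/20$. Let $z\in\Omega_1$ and $t\in V_2^\C$, $|t|\leq\delta$. The path $F^{-1}(F(z)+st)$, $s\in[0,1]$, has speed at most $\theta/20$ as long as it stays in $\Omega_0$, so it never leaves $\Omega_0$. Thus $h(z,t)=v(F(z)+t)$ vanishes on $\Omega_1\times\{|t|\leq\delta\}$. We apply Lemma \ref{lem:circles} to $h$. By \eqref{eq:star} we have $\mu(\rho_2,2)>0$, hence
\begin{equation}\label{eq:strict}
\mu(\rho^*,0)<\mu(\rho_2,2),\quad\mbox{where }\rho^*=\rho_2+\kappa(\rho_1-\rho_2)\mbox{ and }\kappa\geq(\theta/\lambda(\rho))^C .
\end{equation}

For $z_1\in V_1^\C$, $y\in V_2$ and $\epsilon>0$ put
\[
\hat v(z_1,y)=\max_{x\in V_2}v(z_1,x+iy)+\epsilon|y|^2 .
\]
This function is continuous and $\Lambda_1$-periodic in $z_1$, and $\hat v(z_1,\Im z_2)$ is psh. In particular, $\hat v$ is convex in $y$. By \eqref{eq:strict}, for small $\epsilon$ there are $z^0\in\Omega_2$ and $y^0\in V_2$ such that $|y^0-\Im F_2(z^0)|\leq 2$ and
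\[
b:=\hat v(F_1(z^0),y^0)>\hat v(F_1(z),\Im F_2(z))\quad\mbox{for all } z\in\Omega(\rho^*).
\]
Let $\eta$ be a subgradient of $\hat v(F_1(z^0),\cdot)$ at $y^0$. Taking $z=z^0$ shows that $y^0$ is not a minimum point, so $\eta\neq 0$. Put
\[
u=\frac{\eta}{|\eta|},\qquad \phi(z_1)=\frac{1}{|\eta|}\Bigl(\min_{y\in V_2}\bigl(\hat v(z_1,y)-\langle\eta,y\rangle\bigr)-b\Bigr).
\]
The function $\phi$ is finite and continuous because $\hat v\geq\epsilon|y|^2$, and it is psh by the minimum principle. Substituting $y=\Im F_2(z)$ shows that $w\leq 0$ on $\Omega(\rho^*)$. For $z_1=F_1(z^0)$ the minimum is attained at $y^0$, so $w(z^0)=\langle u,\Im F_2(z^0)-y^0\rangle\geq-2$. Lemma \ref{lem:harnack} for the tubes $\Omega_2\subseteq\Omega(\rho^*)$ now bounds the mean of $|w|$ over $B(0,\rho^*-\rho_2)\subseteq\Omega(\rho/10)$ by $(\lambda(\rho)/\theta)^C$.
\end{proof}

A priori $\lambda$ depends on both components of $F$. We show that under \eqref{eq:star} it is controlled by $F_1$ alone.

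\begin{lem}\label{lem:lambda}
Assume \eqref{eq:star}. Then $\lambda(\rho_1)\leq\ell^C$.
\end{lem}
\begin{proof}
We first prove that
\begin{equation}\label{eq:sqrt}
\lambda(\rho_{10})\leq\ell^C\lambda(\rho)^{1/2}.
\end{equation}
Put $Q=d\lambda(\rho)/\theta$. Let $w$ be given by Lemma \ref{lem:support} applied to $\Omega_1\subseteq\Omega_0$. By Lemma \ref{lem:harnack}, the mean of $|w|$ over every small ball centered in $\Omega_2$ is at most $Q^C$.

Let $\beta=F_1^*\omega_1$ be the pullback of the standard volume form on $V_1^\C$. It is closed and nowhere zero, and $|J_1|\leq|\beta|\leq Q^C$ on $\Omega_1$. We have $\partial((\phi\circ F_1)\beta)=0$ in the sense of distributions: this is clear for smooth $\phi$, since $\omega_1$ has top holomorphic degree, and follows in general by approximation. Hence by \eqref{eq:w}
\[
\partial\langle u,F_2\rangle\wedge\beta=2i\,\partial(w\beta).
\]
The left hand side is holomorphic, so it equals its convolution with a radial mollifier supported in a small ball. Moving the derivative to the mollifier, we get
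\[
|\partial\langle u,F_2\rangle\wedge\beta|\leq Q^C\quad\mbox{on }\Omega_2 .
\]
Because $F$ commutes with $\Gamma$, the same bound holds with $u$ replaced by $gu$ for $g\in G$. By \eqref{eq:schur}, it holds for all unit vectors in $V_2$.

For $z\in\Omega_2$ let $L\colon\ker d_zF_1\to V_2^\C$ be the restriction of $d_zF_2$. It is an isomorphism, with inverse $(d_zF)^{-1}|_{V_2^\C}$. In unitary coordinates adapted to $\ker d_zF_1$, the last bound reads $|\beta|\,\|L\|\leq Q^C$, and $|J|=|\beta|\,|\det L|$. Moreover, $|\det L|\leq\|L\|^{n_2}$ and $\|L^{-1}\|\leq\|L\|^{n_2-1}/|\det L|$. It follows that on $\Omega_2$
\begin{align*}
\log|J|&\leq C\log Q+C\bigl|\log|J_1|\bigr|,\\
\log\bigl\|(dF)^{-1}|_{V_2^\C}\bigr\|&\leq C\log Q+C\bigl|\log|J_1|\bigr|+\bigl|\log|J|\bigr| .
\end{align*}
Both left hand sides are psh. We take means over small balls. The first inequality and Lemma \ref{lem:size}\ref{item:jac} for $J_1$ give $\log|J|\leq\theta^{-C}\log Q$ on $\Omega_3$. The second inequality and Lemma \ref{lem:size}\ref{item:jac} for $J_1$ and $J$ then give $\lambda(\rho_4)\leq\theta^{-C}\log Q$. This proves \eqref{eq:sqrt}, since $\log\lambda\leq\lambda^{1/2}$.

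Now put $a_k=(1-2^{-k}\theta/10)\rho$ for $k\geq 0$, so $a_0=\rho_1$. Using \eqref{eq:sqrt} for the tubes $\Omega(a_k)\subseteq\Omega(a_{k+1})$, we get $\lambda(a_k)\leq(2^k\ell)^C\lambda(a_{k+1})^{1/2}$, with $C$ independent of $k$. Since $\lambda(a_k)\leq\lambda(\rho)<\infty$, iteration gives
\[
\lambda(a_0)\leq\prod_{k\geq 0}(2^k\ell)^{C2^{-k}}=(2\ell)^{2C}\leq \ell^{4C}.\qedhere
\]
\end{proof}

\begin{prop}[reduction by a shear]\label{prop:reduction}
In Notation \ref{not:tubes}, at least one of the following holds.
\begin{enumerate}
\item\label{item:stop} $F(\Omega((1-\theta)\rho))+V_2\subseteq F(\Omega(\rho))$.
\item\label{item:reduce} There are $j\in\{1,2\}$ and a shear $S$, possibly trivial, such that $d_j(S\circ F,(1-\theta)\rho)\leq\ell^C$.
\end{enumerate}
The same is true with the roles of $V_1$ and $V_2$ interchanged.
\end{prop}
\begin{proof}
Assume that \ref{item:stop} fails, that is, \eqref{eq:star} holds. We apply Lemma \ref{lem:support} to $\Omega_2\subseteq\Omega_1$. By Lemma \ref{lem:lambda}, we get a function \eqref{eq:w} such that $w\leq 0$ on $\Omega_2$ and $w\geq-\ell^C$ at some point of $\Omega(\rho/10)$.

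In what follows, sums over $\gamma$ are taken over $\Gamma/\Lambda$. Put $\psi=\sum_\gamma\phi\circ\gamma$. Then $\psi-\phi$ is psh, and by \eqref{eq:schur}
\[
\psi\circ F_1=\sum_\gamma w\circ\gamma\leq 0\quad\mbox{on }\Omega_2 .
\]
By Lemma \ref{lem:harnack}, the mean of $|w|$ over every small ball centered in $V$ is at most $\ell^C$. So $\psi\circ F_1\geq-\ell^C$ at some point of the small ball around the origin, which lies in $\Omega_4$.

Apply Lemma \ref{lem:hull} to $\Omega_3\subseteq\Omega_2$. Its first alternative gives \ref{item:reduce} with $j=1$ and $S=\id$. Thus we may assume that $\psi\leq 0$ on $\cT(P)$, where $P=P_1(F,\rho_3)$. By Lemma \ref{lem:size}\ref{item:round},\ref{item:nested}, the set $P$ is round and $F_1(\Omega_4)\subseteq\cT((1-\theta')P)$ for $\theta'=\theta^C$. Lemma \ref{lem:ddc}, with $\theta'$ in place of $\theta$, gives a radial mollifier $\chi$ and a function $H=\Im p+\langle c,\Im(\cdot)\rangle$ such that
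\[
|\phi*\chi-H|\leq\ell^C\quad\mbox{and}\quad\psi*\chi\leq 0\qquad\mbox{on the $\Gamma$-invariant set }F_1(\Omega_4).
\]
Consider the periodic harmonic function $w'=\langle u,\Im F_2\rangle+H\circ F_1$. Since $\phi\leq\phi*\chi$, we have $w'\geq w-\ell^C$ on $\Omega_4$. Taking means over small balls and using Lemma \ref{lem:harnack} for $w$, we get $w'\geq-\ell^C$ on $\Omega_5$. On the other hand, convolution with $\chi$ commutes with $\Gamma$, so on $\Omega_4$
\[
\sum_\gamma w'\circ\gamma=\sum_\gamma H\circ\gamma\circ F_1\leq(\psi*\chi)\circ F_1+\ell^C\leq\ell^C .
\]
These two inequalities give $|w'|\leq\ell^C$ on $\Omega_5$.

By \eqref{eq:schur}, we have
\begin{equation}\label{eq:average}
\frac{n_2}{|G|}\sum_\gamma(w'\circ\gamma)\,\bar\gamma^{-1}u=\Im\bigl(F_2+\hat p\circ F_1\bigr)+\hat c(\Im F_1),
\end{equation}
where
\[
\hat p(z_1)=\frac{n_2}{|G|}\sum_\gamma p(\gamma z_1)\,\bar\gamma^{-1}u,\qquad
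\hat c(y)=\frac{n_2}{|G|}\sum_{g\in G}\langle c,gy\rangle\,g^{-1}u .
\]
The linear map $\hat c\colon V_1\to V_2$ is $G$-equivariant, so it is zero because $V_1\not\cong V_2$. The map $\hat p$ is an equivariant trigonometric polynomial, so $S(z_1,z_2)=(z_1,z_2+\hat p(z_1))$ is a shear. Now \eqref{eq:average} gives $d_2(S\circ F,\rho_5)\leq\ell^C$, which proves \ref{item:reduce}. The last assertion holds since admissibility is symmetric in $V_1,V_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $C$ be the constant from Proposition \ref{prop:reduction}. Choose $R_0\geq\max(6A,e^4)$ such that $(\log d)^{2C}\leq d^{1/2}$ for all $d\geq R_0$. We claim that for every $F\in\cC$ and $R\geq R_0$ there are $S\in\cS$ and $j\in\{1,2\}$ such that
\begin{equation}\label{eq:claim}
S(F(\Omega(R)))+V_j\subseteq S(F(\Omega(2R))).
\end{equation}

We construct triples $(F^{(k)},j_k,r_k)$ with $F^{(k)}\in\cS\circ F$ and $R\leq r_k\leq 2R$, starting from $(F,1,2R)$. Given such a triple, put
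\[
D_k=d_{j_k}(F^{(k)},r_k),\qquad\theta_k=1/\log D_k,\qquad r_{k+1}=(1-\theta_k)r_k .
\]
By Lemma \ref{lem:size}\ref{item:round} we have $D_k\geq R$, so $\theta_k\leq 1/4$. The construction will ensure that each $D_k$ is at most the square root of the previous one. Thus $\theta_0+\dots+\theta_k\leq 2\theta_k\leq 1/2$, and $r_{k+1}\geq R$. Apply Proposition \ref{prop:reduction} to $F^{(k)},r_k,\theta_k$, with $V_{j_k}$ in the role of $V_1$. In case \ref{item:stop} we obtain \eqref{eq:claim}. In case \ref{item:reduce} we obtain the next triple, with $D_{k+1}\leq(\log D_k)^{2C}\leq D_k^{1/2}$. Since $D_k\geq R$ for all $k$, the process stops. This proves the claim.

Let $\tau$ be the translation by a vector $a\in\tilde\Lambda$ and put $\tau'=F^{-1}\circ\tau\circ F$. Since $S$ commutes with $\tau$, we also have $\tau'=(S\circ F)^{-1}\circ\tau\circ(S\circ F)$. We have $a\in\Lambda+V_j$ for both $j\in\{1,2\}$, and $S(F(\Omega(R)))$ is $\Lambda$-invariant. Hence \eqref{eq:claim} gives
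\[
\tau'(\Omega(R))\subseteq\Omega(2R)\quad\mbox{for all }R\geq R_0 .
\]
Thus $\Im\tau'$ has linear growth, and $\tau'$ is affine by Liouville's theorem. It commutes with $\Lambda$, so it is a translation. For $m=[\tilde\Lambda:\Lambda]$ we have $\tau^m\in\Lambda$, hence $(\tau')^m=\tau^m$. It follows that $\tau'=\tau$, so $F$ commutes with $\tilde\Gamma$.

Finally, let $F$ be an automorphism which normalizes $\Gamma$. By Bieberbach's theorem, there is a real affine map $\alpha$ normalizing $\Gamma$ such that $\alpha^{-1}\circ F\in\cC$. The linear part of $\alpha$ preserves $\Lambda$ and normalizes $G$. It permutes $V_1$ and $V_2$, since these are the only irreducible subrepresentations of $V$. So it preserves $\tilde\Lambda$, and $\alpha$ normalizes $\tilde\Gamma$. By the first part of the proof, so does $F$.
\end{proof}

\section{A torsion-free admissible group}\label{sec:group}

This section contains the proof of Theorem \ref{thm:group}. We first build a crystallographic group $\Gamma_1$ of dimension $8$ in which all elements of prime order are conjugate to one involution. Then we let $\Gamma_1$ act on a torus of dimension $36$ on which this involution has no fixed point. This gives $\tilde\Gamma$, and $\Gamma$ is found as its subgroup.

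\subsection{Induced actions}

We use the standard induction of affine actions, which is the geometric form of Shapiro's lemma. Let $H$ be a subgroup of finite index in a group $\Pi$, and let $H$ act by affine maps on a real torus $E$. Then $\Pi$ acts on the torus
\[
\{f\colon\Pi\to E\ :\ f(gh)=h^{-1}f(g)\mbox{ for }h\in H\}\cong E^{[\Pi:H]}
\]
by $(\gamma f)(g)=f(\gamma^{-1}g)$. The coordinates on this torus are the values $f(g)$ at representatives of $\Pi/H$, and the linear part of the action is the induced representation. If $g^{-1}\gamma g\in H$, then $\gamma$ acts on the coordinate $f(g)$ as $g^{-1}\gamma g$ acts on $E$. In particular, if an element of $H$ has no fixed point on $E$, then its conjugates have no fixed points on the induced torus.

\subsection{The first factor}

Write $\F_9=\F_3\oplus\F_3\iota$, where $\iota^2=-1$. Let $G_1=\F_9\rtimes\F_9^*$ be the group of affine maps $x\mapsto ax+b$ of $\F_9$. It has order $72$ and is sharply $2$-transitive. Let $\Sigma=\F_9^*$ be the stabilizer of $0$, a cyclic Sylow $2$-subgroup, and let $\sigma\colon x\mapsto-x$ be its involution.

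Put $\omega=e^{2\pi i/3}$ and $E=\C/\Z[\omega]$. The point $1/\sqrt{-3}\in E$ has order $3$ and is fixed under multiplication by $\omega$. We let the subgroup $\F_9\rtimes\langle\sigma\rangle$ act on $E$ as follows: the translation by $1$ acts as multiplication by $\omega$, the translation by $\iota$ acts as translation by $1/\sqrt{-3}$, and $\sigma$ acts as complex conjugation. The first two maps commute and the third one conjugates them to their inverses, so this is an action.

We induce it to an action of $G_1$ on the $8$-dimensional torus $E^4$, which we write as $V_1/M$. Let $\Gamma_1$ be the group of all lifts of elements of $G_1$ to affine maps of $V_1$. The subgroup $\Sigma$ acts linearly, so we regard it as a subgroup of $\Gamma_1$. Since $\omega,\bar\omega$ is a basis of $\Z[\omega]$, the $\Sigma$-module $M$ is isomorphic to $\Z[\Sigma]$.

\begin{lem}\label{lem:first}\
\begin{enumerate}
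\item\label{item:V1} The representation of $G_1$ on $V_1$ is faithful and irreducible. In particular, $\Gamma_1/M=G_1$.
\item\label{item:finite} Every finite subgroup of $\Gamma_1$ is conjugate to a subgroup of $\Sigma$.
\item\label{item:K} The $\F_2[G_1]$-modules $K=M/2M$ and $K^*=\Hom(M,\F_2)$ are simple and projective. The latter is isomorphic to the module of subsets of $\F_9$ of even cardinality.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item:V1} The group $\Sigma$ permutes the eight nontrivial characters of $\F_9$ simply transitively. One of them occurs in $V_1^\C$, so each occurs exactly once, and $V_1^\C$ is irreducible. An element acting trivially fixes these characters, so it lies in $\F_9$, and then it is trivial.

\ref{item:finite} A finite subgroup $H\subseteq\Gamma_1$ fixes a point of $V_1$ and embeds in $G_1$. All elements of order $3$ in $G_1$ are conjugate to the translation by $\iota$, which has no fixed point on $V_1/M$. So $H$ is a $2$-group, and we may assume that its image $H'$ lies in $\Sigma$. The fixed point set of $H'$ in $V_1/M\cong(\R/\Z)^\Sigma$ is the image of $V_1^{H'}$. Hence, after conjugating $H$ by an element of $M$, the groups $H$ and $H'$ have a common fixed point in $V_1$. They have the same linear parts, so $H=H'$.

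\ref{item:K} The modules $K$ and $K^*$ are free over $\Sigma$, hence projective. Let $\mathcal E$ be the module of even subsets. Since $\F_9$ has odd order, each of $K$, $K^*$, $\mathcal E$ becomes over $\F_4$ the direct sum of the eight nontrivial characters of $\F_9$. So each becomes the simple module induced from one of these characters. Thus they are simple, and $K^*\cong\mathcal E$ by the Noether--Deuring theorem.
\end{proof}

\subsection{The second factor and proof of Theorem \ref{thm:group}}

By a \emph{pair} we mean a two-element subset of $\F_9$. The group $G_1$ permutes the $36$ pairs transitively, and the stabilizer of $\{1,-1\}$ is $\langle\sigma\rangle$. By Lemma \ref{lem:first}\ref{item:K}, each pair $\alpha$ defines a homomorphism $s_\alpha\colon M\to\F_2$. These homomorphisms are distinct and span $K^*$. Put
\[
s=s_{\{1,-1\}},\qquad s'=s_{\{\iota,-\iota\}} .
\]
Both are fixed by $\sigma$, and multiplication by $\iota$ interchanges them. The formulas
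\begin{equation}\label{eq:circle}
v\cdot t=(-1)^{s(v)}t+\tfrac12s'(v)\quad\mbox{for }v\in M,\qquad\sigma\cdot t=t+\tfrac12
\end{equation}
therefore define an action of $M\rtimes\langle\sigma\rangle$ on $\R/\Z$. We induce it to an action of $\Gamma_1$ on the torus $V_2/N$, where $V_2=\R^{36}$ and $N=\Z^{36}$. The coordinate lines of $V_2$ are indexed by pairs and permuted accordingly, and $v\in M$ acts on the line indexed by $\alpha$ as $(-1)^{s_\alpha(v)}$. The subgroup $2M$ acts trivially on $V_2/N$.

Let $\tilde\Gamma$ be the group of affine maps $(\gamma_1,\gamma_2)$ of $V=V_1\oplus V_2$ such that $\gamma_1\in\Gamma_1$ and $\gamma_2$ lifts the action of $\gamma_1$ on $V_2/N$. Thus $\tilde\Gamma/N=\Gamma_1$. Its group of linear parts is finite, and we give $V$ an invariant scalar product.

\begin{lem}\label{lem:second}\
\begin{enumerate}
\item\label{item:V2} The group $\tilde\Gamma$ is crystallographic, with lattice $\tilde\Lambda=2M\oplus N$ and point group $G=\Gamma_1/2M$. The representation of $G$ on $V_2$ is faithful and irreducible.
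\item\label{item:free} The group $\tilde\Gamma$ is torsion-free.
\item\label{item:fixed} An element of $G$ which fixes every vector of $V_2^\Sigma$ belongs to $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{item:V2} The space $V_2$ is a sum of distinct characters of $M$ which are permuted transitively, so it is irreducible. An element of $\Gamma_1$ acting trivially on $V_2$ fixes all pairs, so it lies in $M$, and is annihilated by all $s_\alpha$, so it lies in $2M$. The remaining assertions follow, because $2M$ acts trivially on $V_2/N$.

\ref{item:free} Suppose that $(\gamma_1,\gamma_2)$ has prime order. Then $\gamma_1\neq\id$ since $N$ is torsion-free, so $\gamma_1$ is conjugate to $\sigma$ by Lemma \ref{lem:first}\ref{item:finite}. By \eqref{eq:circle}, it has no fixed point on $V_2/N$. But $\gamma_2$ has finite order, so it fixes a point of $V_2$; a contradiction.

\ref{item:fixed} The only pairs with nontrivial stabilizer in $\Sigma$ are those in the $\Sigma$-orbit of $\{1,-1\}$. Their stabilizer is $\langle\sigma\rangle$, which by \eqref{eq:circle} acts trivially on the corresponding lines. Hence every $\Sigma$-orbit of pairs is the support of some vector in $V_2^\Sigma$. Let $g\in G$ fix all these vectors. Then the image of $g$ in $G_1$ preserves the orbit consisting of the pairs which contain $0$, so it fixes $0$. Multiplying by an element of $\Sigma$, we may assume $g\in M/2M$. Now $g$ is diagonal and fixes vectors whose supports cover all coordinates, so $g$ is trivial by \ref{item:V2}.
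\end{proof}

Let $\Pi\subseteq\tilde\Gamma$ be the preimage of $M$. It is a normal subgroup with quotient $G_1$, and it contains $\tilde\Lambda$.

\begin{lem}\label{lem:delta}
There is a $\tilde\Gamma$-equivariant homomorphism $\delta\colon\Pi\to K$ which maps the translation by $(2v,0)$ to the class of $v$, for every $v\in M$.
\end{lem}
\begin{proof}
Let $t,t'$ be the coordinates on $V_2$ corresponding to the coset representatives $1,\iota\in\Sigma$. By \eqref{eq:circle}, an element $\gamma\in\Pi$ lying over $v\in M$ acts on them by
\[
(t,t')\mapsto\bigl((-1)^{s(v)}t+\tfrac12a(\gamma),\ (-1)^{s'(v)}t'+\tfrac12a'(\gamma)\bigr),
\]
where $a(\gamma)$ and $a'(\gamma)$ are integers congruent modulo $2$ to $s'(v)$ and $s(v)$, respectively. If $\eta\in\Pi$ lies over $w\in M$, then
\[
a(\gamma\eta)\equiv a(\gamma)+a(\eta)+2s(v)s'(w),\qquad
a'(\gamma\eta)\equiv a'(\gamma)+a'(\eta)+2s'(v)s(w)\pmod 4 .
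\]
It follows that $\epsilon(\gamma)=a(\gamma)+a'(\gamma)+2s(v)s'(v)$ defines a homomorphism $\Pi\to\Z/4$. It reduces to $s+s'$ modulo $2$, and it vanishes on $2M\oplus 0$. Choose a homomorphism $l\colon M\to\Z$ lifting $s+s'$. Then $\chi(\gamma)=\frac12(\epsilon(\gamma)-l(v))$ is a homomorphism $\Pi\to\F_2$, and its value at $(2v,0)$ is $s(v)+s'(v)$.

Since $s\neq s'$, the restriction map $\Hom(\Pi,\F_2)\to\Hom(2M,\F_2)=K^*$ is nonzero. It is a homomorphism of $G_1$-modules, so by Lemma \ref{lem:first}\ref{item:K} it is surjective and has an equivariant section. The dual of this section is the required $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The subgroup $\ker\delta$ is normal in $\tilde\Gamma$, and we have an extension
\[
1\to K\to\tilde\Gamma/\ker\delta\to G_1\to 1 .
\]
It splits, because $K$ is projective and hence $H^2(G_1,K)=0$. Let $\Gamma\subseteq\tilde\Gamma$ be the preimage of a complement to $K$. Then $[\tilde\Gamma:\Gamma]=|K|=256$ and $\Gamma\cap\Pi=\ker\delta$. Since $\delta(2M)=K$, we have $\tilde\Gamma=\tilde\Lambda\cdot\Gamma$. Thus $\Gamma$ has point group $G$ and lattice $\Lambda=\tilde\Lambda\cap\ker\delta$. By Lemmas \ref{lem:first}\ref{item:V1} and \ref{lem:second}\ref{item:V2}, it is admissible.

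The submodule $\delta(N)\subseteq K$ is nonzero, since otherwise $\delta$ would factor through $\Pi/N=M$ and vanish on $2M$. Hence $\delta(N)=K=\delta(2M)$, so $\Lambda$ projects onto both $2M$ and $N$. Therefore, $\tilde\Lambda$ and $\tilde\Gamma$ are the groups associated with $\Gamma$ in Construction \ref{constr}. The theorem follows from Lemma \ref{lem:second}\ref{item:free}.
\end{proof}

\section{Shears and complete vector fields on $X$}\label{sec:shears}

Let $\Gamma$ be the group from Section \ref{sec:group}, and let $q\colon X\to Y$ be given by Construction \ref{constr}. We denote by $\pi_j\colon V^\C\to T_j$ the projections. The group $G$ acts faithfully on $T_1=V_1^\C/2M$ and on $T_2=V_2^\C/N$. By Lemma \ref{lem:second}\ref{item:free}, it acts freely on $T_1\times T_2$. We move points by interpolating shears, as in the usual proof of infinite transitivity for the affine plane. The only additional issue is that the actions on the factors are not free.

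\begin{lem}[interpolation]\label{lem:interp}
Let $z^1,\dots,z^m\in V^\C$ be points whose images in $T_1$ lie in distinct $G$-orbits. For each $a$, let $v^a\in V_2^\C$ be a vector fixed by the stabilizer of $\pi_1(z^a)$. Then there is a shear $S$ such that $S(z^a)=z^a+v^a$ for all $a$. The same holds with the factors interchanged.
\end{lem}
\begin{proof}
Choose a regular map $p_0\colon T_1\to V_2^\C$ which takes the value $gv^a$ at $g\pi_1(z^a)$, for all $g$ and $a$. Then $p=|G|^{-1}\sum_g g^{-1}\circ p_0\circ g$ is equivariant and takes the same values.
\end{proof}

We say that a tuple of points of $V^\C$ is \emph{$j$-free} if their images in $T_j$ have trivial stabilizers and lie in distinct $G$-orbits.

\begin{lem}\label{lem:point}
For every $z\in V^\C$ there is a shear $S$ such that $S(z)$ is $2$-free.
\end{lem}
\begin{proof}
If $z$ is $1$-free, this follows from Lemma \ref{lem:interp}, because $G$ acts faithfully on $T_2$. Assume that it is not. The stabilizer of $\pi_1(z)$ in $G$ is the image of a finite subgroup of $\Gamma_1$. By Lemma \ref{lem:first}\ref{item:finite}, after replacing $z$ by a point in its $\tilde\Gamma$-orbit, this stabilizer is contained in $\Sigma$ and contains $\sigma$.

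By Lemma \ref{lem:interp}, we can move $z$ to $z+v$ for any $v\in(V_2^\C)^\Sigma$. Take a general $v$. An element of $G$ fixing $\pi_2(z+v)$ then fixes $\pi_2(z+v')$ for all $v'\in(V_2^\C)^\Sigma$, so it lies in $\Sigma$ by Lemma \ref{lem:second}\ref{item:fixed}. The involution $\sigma$ does not fix $\pi_2(z+v)$, since it fixes $\pi_1(z+v)$ and $G$ acts freely on $T_1\times T_2$. Every nontrivial subgroup of $\Sigma$ contains $\sigma$, so $z+v$ is $2$-free.
\end{proof}

\begin{prop}\label{prop:orbits}
For every $m\geq 1$, the group $\cS$ acts transitively on the set of $m$-tuples of points of $V^\C$ lying in pairwise distinct $\tilde\Gamma$-orbits.
\end{prop}
\begin{proof}
Fix an $m$-tuple which is both $1$-free and $2$-free. By Lemma \ref{lem:interp}, every $1$-free or $2$-free tuple can be moved to it by two shears. Hence all these tuples lie in one orbit, and it suffices to make a given tuple $2$-free.

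Any finite subset of $\cS$ is contained in a holomorphic family of elements of $\cS$ parametrized by an affine space: write its elements as products of shears, concatenate these products, and multiply each polynomial in \eqref{eq:shear} by its own parameter. Consequently, if each of finitely many inequalities of the form $g\pi_j(S(z))\neq\pi_j(S(z'))$ holds for some $S\in\cS$, then all of them hold for a single $S$. Thus we may assume $m\leq 2$. The case $m=1$ is Lemma \ref{lem:point}.

Let $z,z'$ lie in distinct $\tilde\Gamma$-orbits. By the case $m=1$ and the above observation, we may assume that each of them is $1$-free. If $(z,z')$ is $1$-free, we are done. Otherwise, replacing $z'$ by a point in its $\tilde\Gamma$-orbit, we may assume $z_1=z_1'$, and then $\pi_2(z)\neq\pi_2(z')$. By Lemma \ref{lem:interp}, we can move $(z,z')$ to $(z+v,z'+v)$ for any $v\in V_2^\C$. Every nontrivial element of $G$ acts nontrivially on $V_2$, so for a general $v$ this tuple is $2$-free.
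\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
By Theorem \ref{thm:group}, the morphism $q$ is \'etale of degree $256$, and $\dim X=44$. Every holomorphic automorphism of $X$ lifts to an automorphism of its universal cover $V^\C$ which normalizes $\Gamma$. By Theorem \ref{thm:rigid}, the lift normalizes $\tilde\Gamma$, which proves \ref{item:fibers}.

A shear \eqref{eq:shear} is the time one map of the complete vector field $(0,p(z_1))$ or $(p(z_2),0)$. This field is $\tilde\Gamma$-invariant and descends to a complete algebraic vector field on $X$ and on $Y$. Hence $\cS$ acts on these varieties through $\AAut(X)$ and $\AAut(Y)$, and \ref{item:trans} follows from Proposition \ref{prop:orbits}.

At the image of a point which is both $1$-free and $2$-free, these fields span the tangent space of $X$, by Lemma \ref{lem:interp}. Automorphisms map complete fields to complete fields, and $\Aut(X)$ is transitive by \ref{item:trans}. This proves \ref{item:flex}.
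\end{proof}

\begin{rem}[The role of the fundamental group]
The manifold $X$ is aspherical, and the covering $q$ is determined by the group $\pi_1(X)=\Gamma$. Our method gives no information in the simply connected case. We do not claim that the dimension $44$ is the least possible. This leaves the following.
\begin{question}
Let $X$ be a holomorphically flexible Stein manifold of dimension at least two. Is $\Aut(X)$ infinitely transitive if $X$ is simply connected, or if $X$ is a surface?
\end{question}
\end{rem}

\end{document}
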